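\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\Ent}{\operatorname{Ent}^{\Phi}}
\newcommand{\dd}{\,\mathrm d}

\title{$\Phi$-Sobolev inequalities\\ from the slope of the Bayes risk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Zadik proved that, for a log-concave prior, a $\Phi$-Sobolev inequality is
equivalent to a family of lower bounds on the Bayes risk in the Gaussian additive
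model, and that it already follows from such a bound at one signal-to-noise ratio.
We give an elementary, self-contained proof of their theorem with the same
constants. The Bakry--\'Emery theorem, on which their proof rests, is not needed.
\begin{itemize}
\item The passage from the risk bounds to the functional inequality is a Taylor
expansion of the loss of the plug-in estimator. As a result, the equivalence holds
for \emph{every} prior.
\item The statement at one signal-to-noise ratio comes from two tangent lines, one
to the log-density of the observation and one to $1/\Phi''$.
\end{itemize}
\end{abstract}

\tableofcontents

\section{Introduction}

The Poincar\'e and log-Sobolev inequalities are basic tools in concentration of
measure and in the analysis of sampling algorithms. Both belong to the family of
$\Phi$-Sobolev inequalities \cite{Chafai}, which read
\[
 \E_\mu\Phi(f)-\Phi(\E_\mu f)\le\frac C2\,\E_\mu\bigl[\Phi''(f)|\nabla f|^2\bigr].
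\]
Here $\Phi''>0$ and $1/\Phi''$ is concave, and the two classical cases are
$\Phi(z)=z^2$ and $\Phi(z)=z\log z$.

\paragraph{The theorem of Li and Zadik}
Draw $X\sim\mu$, observe it in Gaussian noise at signal-to-noise ratio (SNR) $t$,
and try to estimate $f(X)$ under the Bregman loss of $\Phi$. The main theorem of
\cite[Section~3]{LZ} makes two assertions about log-concave $\mu$. First, the
inequality above holds exactly when, for all $f$ and $t$, the observation reduces
the optimal risk by a factor of at most $1+Ct$. Second, a bound of this kind at one
SNR is enough to give the inequality. This note concerns that theorem, and not the
applications developed in \cite{LZ}.

\paragraph{The existing proof}
The argument in \cite{LZ} imports two theorems. One is the $\Phi$-version of the
Bakry--\'Emery theorem \cite{BE}, \cite[Corollary~2.1]{Chafai}, which is applied to
every posterior. Its proof requires the Langevin semigroup of the measure, the
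ergodicity of that semigroup, and a pointwise gradient bound obtained from the
$\Gamma_2$ criterion. The other is a contraction theorem for $\Phi$-divergences
\cite{MW}, which is applied after changing $f$ and $\Phi$ so that $f$ becomes a
probability density.

\subsection{Main contribution}

We prove the whole theorem without importing either result. Let $\rho(s)$ be the
Bayes risk as a function of the noise variance $s=1/t$. We show that the theorem
follows at once from three estimates on the slope of $\rho$.
\begin{enumerate}[label=(\alph*)]
\item For every prior, the slope at $s=0$ is at most half the energy
$\E_\mu[\Phi''(f)|\nabla f|^2]$.
\item A $\Phi$-Sobolev inequality gives $(C+s)\rho'(s)\ge\rho(\infty)-\rho(s)$,
where $\rho(\infty)$ is the risk with no observation.
\item Log-concavity gives $s\rho'(s)\le\rho(s)$.
\end{enumerate}
The simplification lies in (a) and (c), which together take the place of the
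Bakry--\'Emery theorem. Estimate (a) is Taylor's formula, and it proves the reverse
implication on its own. Estimate (c) uses the same formula for $\rho'$ that (b)
needs anyway, together with a short inequality for a fixed posterior
(Lemma~\ref{lem:key}). The only semigroup that appears is Gaussian convolution, and
$\rho$ is differentiated only once. The only geometric input is that Gaussian
convolution preserves log-concavity, which we also prove, in
Appendix~\ref{app:background}.

\paragraph{Relation to earlier work}
We claim no new idea for (b). It is the heat flow argument of \cite{CCSW,KO,MW},
combined with Chafa\"i's results on Gaussian measures and convolutions
\cite{Chafai}. We run it directly on the posterior mean and include every step, so
that nothing is hidden in a citation.

Recovering a functional inequality from a derivative at time zero is a familiar
device in semigroup theory. Using the plug-in estimator lets us do so with no
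regularity of the prior.

For $\Phi(z)=z\log z$, Lemma~\ref{lem:key} is the entropic stability estimate of
Chen and Eldan, and integrating it in the SNR is their method of approximate
conservation of entropy \cite[Section~3.2.3]{CE}. This is the closest earlier work
to (c); see \cite{CCYZ} for conservation of general $\Phi$-entropies in discrete
models. For a Gaussian measure, the lemma is a reverse $\Phi$-entropy inequality as
in \cite{BG}. We reach general $\Phi$ by comparing it with a logarithmic entropy,
an idea taken from \cite{AMTU}. Bobkov and Ledoux \cite{BL} derived log-Sobolev
inequalities from the Pr\'ekopa--Leindler inequality by a different argument.
Finally, for $z\log z$ and for powers, Klartag and Ordentlich \cite{KO} show,
subject to a regularity conjecture, that the divergence is convex in $s$. In our
notation this says that $\rho$ is concave. Estimate (c) is weaker than concavity,
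but it suffices and needs no second derivative.

\subsection{Notation}

Throughout, $J\subseteq\R$ is an open interval and $\Phi:J\to\R$ is smooth, with
$\Phi''>0$ and $1/\Phi''$ concave. The Euclidean norm is $|\cdot|$, and $\varphi_s$
is the density of $\mathcal N(0,sI_n)$. A probability measure is log-concave if it
has a density $e^{-V}$ with $V:\R^n\to(-\infty,\infty]$ convex. We fix a smooth,
compactly supported, radially nonincreasing $\chi:\R^n\to[0,1]$ that equals $1$
near the origin, and put $\chi_k=\chi(\cdot/k)$.

\section{Getting started}

\subsection{Functional inequalities}

For a probability measure $\nu$ on $\R^n$, write
\[
 \Ent_\nu(f)=\E_\nu\Phi(f)-\Phi(\E_\nu f),\qquad
 \cE_\nu(f)=\E_\nu\bigl[\Phi''(f)|\nabla f|^2\bigr].
\]
Let $\cA_0^J$ consist of the smooth functions $\R^n\to J$ that are constant outside
a compact set. Each of them has bounded derivatives, and its range is a compact
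subinterval of $J$.

\begin{definition}
The measure $\nu$ satisfies the \emph{$\Phi$-Sobolev inequality} with constant $C$
if $\Ent_\nu(f)\le\frac C2\cE_\nu(f)$ for all $f\in\cA_0^J$.
\end{definition}

\begin{remark}[Cutoff]\label{rem:cutoff}
The inequality then holds for every smooth $h$ with values in a compact subinterval
of $J$. Indeed, we may assume that $\cE_\nu(h)<\infty$, so that
$\nabla h\in L^2(\nu)$. The functions $h_k=h(0)+\chi_k\,(h-h(0))\in\cA_0^J$ take
values in the same subinterval, agree with $h$ on any given ball for large $k$, and
satisfy $|\nabla h_k|\le|\nabla h|+O(1)$. Dominated convergence gives the claim.
\end{remark}

\subsection{Bayesian estimation}

Let $X\sim\mu$ and $G\sim\mathcal N(0,I_n)$ be independent, and let
$Y_t=\sqrt t\,X+G$.

\begin{definition}
The \emph{Bregman loss} is $B_\Phi(z,a)=\Phi(z)-\Phi(a)-\Phi'(a)(z-a)\ge0$. The
\emph{Bayes risk} of $f\in\cA_0^J$ at SNR $t>0$ is
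\[
 \cR_\Phi(t,f)=\inf_h\E B_\Phi\bigl(f(X),h(Y_t)\bigr),
\]
where $h$ ranges over the measurable maps $\R^n\to J$.
\end{definition}

Fix $f\in\cA_0^J$ and set $\rho(s)=\cR_\Phi(1/s,f)$. Observing $Y_{1/s}$ is the
same as observing $Z_s=X+\sqrt s\,G$, whose law we call $\mu_s$. For $s>0$, the
density of $Z_s$, the posterior and the posterior mean of $f$ are
\[
 p_s(y)=\int\varphi_s(y-x)\,\mu(\mathrm dx),\qquad
 \pi_{s,y}(\mathrm dx)=\frac{\varphi_s(y-x)}{p_s(y)}\,\mu(\mathrm dx),\qquad
 m_s(y)=\E_{\pi_{s,y}}f.
\]
Both $p_s>0$ and $p_sm_s$ are Gaussian convolutions of finite signed measures, so
they are smooth in $(s,y)$ and solve $\partial_su=\frac12\Delta u$. Thus $m_s$ is
smooth, with values in the compact interval $f(\R^n)$.

For $a\in J$ we have
$\E_{\pi_{s,y}}B_\Phi(f,a)=\Ent_{\pi_{s,y}}(f)+B_\Phi(m_s(y),a)$. Hence $m_s$ is an
optimal estimator, as is well known \cite{BGW}, and
\begin{equation}\label{eq:risk}
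 \rho(s)=\E_{y\sim\mu_s}\Ent_{\pi_{s,y}}(f)
 =\E\Phi(f(X))-\E\Phi(m_s(Z_s))
 =\Ent_\mu(f)-\Ent_{\mu_s}(m_s).
\end{equation}

\section{Main result: the equivalence for every prior}

The following is the theorem of \cite{LZ}, with log-concavity removed from the
equivalence.

\begin{theorem}\label{thm:main}
For any probability measure $\mu$ on $\R^n$ and any $C>0$, statements (i) and (ii)
are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\mu$ satisfies the $\Phi$-Sobolev inequality with constant $C$.
\item $\cR_\Phi(t,f)\ge\Ent_\mu(f)/(1+Ct)$ for all $f\in\cA_0^J$ and all $t>0$.
\end{enumerate}
Suppose in addition that $\mu$ is log-concave. If $b,T>0$ and
$\cR_\Phi(T,f)\ge b\Ent_\mu(f)$ for all $f\in\cA_0^J$, then $\mu$ satisfies the
$\Phi$-Sobolev inequality with constant $1/(bT)$.
\end{theorem}

\begin{remark}
The last statement fails for general priors. Let $\mu$ be uniform on $\{0,1\}$ and
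$\Phi(z)=z^2$. The risk and the variance of $f$ are both fixed positive multiples
of $(f(1)-f(0))^2$, so the hypothesis holds for some $b>0$. Yet $\mu$ satisfies no
Poincar\'e inequality.
\end{remark}

\section{Proof of the main theorem given the slope estimates}

We prove the next proposition in Section~\ref{sec:slopes}.

\begin{proposition}[Slope estimates]\label{prop:slopes}
For every prior $\mu$ and every $f\in\cA_0^J$, the function $\rho$ is locally
absolutely continuous on $(0,\infty)$, and the following hold.
\begin{enumerate}[label=(\alph*)]
\item $\limsup_{s\to0}\rho(s)/s\le\frac12\cE_\mu(f)$.
\item If $\mu$ satisfies the $\Phi$-Sobolev inequality with constant $C$, then
$(C+s)\rho'(s)\ge\Ent_\mu(f)-\rho(s)$ for almost every $s$.
\item If $\mu$ is log-concave, then $s\rho'(s)\le\rho(s)$ for almost every $s$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
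With $s=1/t$, the bound in (ii) reads
\begin{equation}\label{eq:ii}
 \frac{\rho(s)}s\ge\frac{\Ent_\mu(f)}{C+s}.
\end{equation}

\emph{The direction (ii) $\Rightarrow$ (i).} Let $s\to0$ in \eqref{eq:ii} and use
(a).

\emph{The direction (i) $\Rightarrow$ (ii).} By (b), the function
$(C+s)(\Ent_\mu(f)-\rho(s))$ is nonincreasing. Since $\rho\ge0$, its limit at $s=0$
is at most $C\Ent_\mu(f)$. So it is at most $C\Ent_\mu(f)$ for all $s$, which is
\eqref{eq:ii}.

\emph{A single SNR.} By (c), the function $\rho(s)/s$ is nonincreasing, so by (a)
it never exceeds $\frac12\cE_\mu(f)$. Taking $s=1/T$ gives
$b\Ent_\mu(f)\le\rho(1/T)\le\frac1{2T}\cE_\mu(f)$.
\end{proof}

\section{Proofs of the slope estimates}\label{sec:slopes}

\subsection{The plug-in estimator: proof of part (a)}

We estimate $f(X)$ by $f(Z_s)$. As $s\to0$, the quotient $(f(Z_s)-f(X))/\sqrt s$
tends to $\langle\nabla f(X),G\rangle$, and it is bounded in absolute value by
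$\|\nabla f\|_\infty|G|$. Also $B_\Phi(z,a)=\frac12\Phi''(u)(z-a)^2$ for some $u$
between $a$ and $z$, and $\Phi''$ is bounded on the range of $f$. By dominated
convergence,
\[
 \frac{\rho(s)}s\le\frac{\E B_\Phi(f(X),f(Z_s))}s
 \longrightarrow\frac12\E\bigl[\Phi''(f(X))\langle\nabla f(X),G\rangle^2\bigr]
 =\frac12\cE_\mu(f).\tag*{\qed}
\]

\subsection{The derivative of the risk}

Parts (b) and (c) both start from the following form of de Bruijn's identity.

\begin{lemma}\label{lem:debruijn}
For $0<r<s$, we have $\rho(s)-\rho(r)=\frac12\int_r^s\cE_{\mu_u}(m_u)\dd u$. In
particular, $\rho$ is locally absolutely continuous, and
$\rho'(s)=\frac12\cE_{\mu_s}(m_s)$ almost everywhere.
\end{lemma}

\begin{proof}
Since $p$ and $pm$ solve the heat equation, the chain rule gives
\[
 \Bigl(\partial_s-\frac12\Delta\Bigr)\bigl(p\,\Phi(m)\bigr)
 =-\frac12\,p\,\Phi''(m)|\nabla m|^2.
\]
Multiply by $\chi_k$, integrate over $[r,s]\times\R^n$, and move the Laplacian onto
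$\chi_k$:
\[
 \int\chi_kp_r\Phi(m_r)-\int\chi_kp_s\Phi(m_s)
 +\frac12\int_r^s\!\!\int(\Delta\chi_k)\,p\,\Phi(m)
 =\frac12\int_r^s\!\!\int\chi_k\,p\,\Phi''(m)|\nabla m|^2.
\]
The function $\Phi(m)$ is bounded and each $p_u$ is a probability density. So the
third term is $O(k^{-2})$, and the left side tends to $\rho(s)-\rho(r)$ by
\eqref{eq:risk}. Monotone convergence applies on the right.
\end{proof}

\subsection{Adding noise to the prior: proof of part (b)}

\begin{lemma}\label{lem:convolution}
If $\mu$ satisfies the $\Phi$-Sobolev inequality with constant $C$, then $\mu_s$
satisfies it with constant $C+s$.
\end{lemma}

\begin{proof}
Let $h\in\cA_0^J$. For $0\le r\le s$, put $h_r(x)=\E h(H)$, where
$H=x+\sqrt{s-r}\,G$. By Cauchy--Schwarz, and then Jensen's inequality for the
concave function $1/\Phi''$,
\[
 |\nabla h_r(x)|^2
 \le\E\bigl[\Phi''(h(H))|\nabla h(H)|^2\bigr]\,\E\frac1{\Phi''(h(H))}
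 \le\frac{\E\bigl[\Phi''(h(H))|\nabla h(H)|^2\bigr]}{\Phi''(h_r(x))}.
\]
Multiplying by $\Phi''(h_r(x))$ and averaging over $x\sim\mu_r$ gives
$\cE_{\mu_r}(h_r)\le\cE_{\mu_s}(h)$, where $\mu_0=\mu$. Next, $h_r$ has bounded
derivatives and $\partial_rh_r=-\frac12\Delta h_r$. So, for $0<r<s$,
\[
 \frac{\mathrm d}{\mathrm dr}\E\Phi(h_r(Z_r))
 =\E_{\mu_r}\Bigl(\partial_r+\frac12\Delta\Bigr)\Phi(h_r)
 =\frac12\cE_{\mu_r}(h_r).
\]
Since $\E_\mu h_0=\E_{\mu_s}h$, we conclude that
\[
 \Ent_{\mu_s}(h)=\Ent_\mu(h_0)+\frac12\int_0^s\cE_{\mu_r}(h_r)\dd r
 \le\frac{C+s}2\,\cE_{\mu_s}(h),
\]
where we applied the hypothesis to $h_0$ using Remark~\ref{rem:cutoff}.
\end{proof}

By Remark~\ref{rem:cutoff}, the inequality for $\mu_s$ applies to $m_s$. Together
with \eqref{eq:risk} and Lemma~\ref{lem:debruijn}, it gives
\[
 \Ent_\mu(f)-\rho(s)=\Ent_{\mu_s}(m_s)\le\frac{C+s}2\cE_{\mu_s}(m_s)=(C+s)\rho'(s)
\]
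for almost every $s$. This is part (b).\qed

\subsection{Two tangent lines: proof of part (c)}

By \eqref{eq:risk} and Lemma~\ref{lem:debruijn}, part (c) is the average over
$y\sim\mu_s$ of the following inequality.

\begin{lemma}\label{lem:key}
If $\mu$ is log-concave, then for all $s>0$ and $y\in\R^n$,
\[
 \Ent_{\pi_{s,y}}(f)\ge\frac s2\,\Phi''(m_s(y))\,|\nabla m_s(y)|^2.
\]
\end{lemma}

\begin{proof}
In this proof, $X\sim\pi_{s,y}$ and $f$ stands for $f(X)$. Let $\bar x=\E X$ and
$a=\E f=m_s(y)$. Differentiating under the integral gives
\[
 \nabla\log p_s(y)=\frac{\bar x-y}s,\qquad
 g:=\nabla m_s(y)=\frac{\E[(f-a)(X-\bar x)]}s.
\]
Put $\xi=\langle g,X-\bar x\rangle$ and $\kappa=s|g|^2$. Then $\E\xi=0$ and
$\E[(f-a)\xi]=\kappa$, and our goal is
$\E B_\Phi(f,a)\ge\Phi''(a)\kappa/2$.

\emph{The tangent to $\log p_s$.} The function $\log p_s$ is concave
(Fact~\ref{fact:prekopa}), so for every $v\in\R^n$,
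\[
 \E\exp\Bigl(\frac{\langle v,X-y\rangle}s-\frac{|v|^2}{2s}\Bigr)
 =\frac{p_s(y+v)}{p_s(y)}
 \le\exp\frac{\langle v,\bar x-y\rangle}s.
\]
Choosing $v=\lambda sg$ gives
\begin{equation}\label{eq:subgaussian}
 \E e^{\lambda\xi-\lambda^2\kappa/2}\le1\qquad\text{for all }\lambda\in\R.
\end{equation}

\emph{The tangent to $1/\Phi''$.} Let $\beta=-\Phi'''(a)/\Phi''(a)$ and
$w(z)=1+\beta(z-a)$. Concavity of $1/\Phi''$ gives
$0<\Phi''(a)/\Phi''(z)\le w(z)$ on $J$, that is, $\Phi''\ge\Phi''(a)/w$.

Suppose that $\beta\ne0$. Integrating this bound twice from $a$, and then using
$w\log w-w\ge wu-e^u$, we get for all $z\in J$ and $u\in\R$,
\[
 \frac{\beta^2}{\Phi''(a)}\,B_\Phi(z,a)
 \ge w(z)\log w(z)-w(z)+1
 \ge w(z)\,u+1-e^u.
\]
Take $z=f$ and $u=\beta\xi-\beta^2\kappa/2$. Then
$\E[w(f)u]=\beta^2\kappa-\beta^2\kappa/2$, while $\E e^u\le1$ by
\eqref{eq:subgaussian}. So the right side has mean at least $\beta^2\kappa/2$, as
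required.

If $\beta=0$, then
$B_\Phi(f,a)/\Phi''(a)\ge\frac12(f-a)^2\ge(f-a)\xi-\frac12\xi^2$. Expanding
\eqref{eq:subgaussian} at $\lambda=0$ gives $\E\xi^2\le\kappa$, so the last
expression has mean at least $\kappa/2$.
\end{proof}

This completes the proof of Proposition~\ref{prop:slopes}, and hence of
Theorem~\ref{thm:main}.

\appendix
\section{Background facts}\label{app:background}

The following is a special case of Pr\'ekopa's theorem \cite{Prekopa}. We recall
the classical proof by level sets; see \cite{Gardner} for its history.

\begin{fact}\label{fact:prekopa}
If $\mu$ is log-concave, then $p_s$ is log-concave for every $s>0$.
\end{fact}

\begin{proof}
Replacing the density $e^{-V}$ by $\min(e^{-V},k)$ and letting $k\to\infty$, we may
assume that it is bounded. Then $e^{-V(x)}\varphi_s(y-x)$ is log-concave in
$(x,y)$, and it stays bounded when coordinates of $x$ are integrated out. It
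therefore suffices to show that integrating a bounded log-concave function $F(u,x)$
over one real variable $x$ gives a log-concave function of $u$.

Fix $u_0,u_1$ and $\theta\in(0,1)$. Let $F_i=F(u_i,\cdot)$ and
$F_\theta=F((1-\theta)u_0+\theta u_1,\cdot)$. We may assume that $M_i=\sup F_i>0$
for $i=0,1$, and we put $M=M_0^{1-\theta}M_1^\theta$. For $0<\ell<1$,
\[
 \{F_\theta>\ell M\}\supseteq(1-\theta)\{F_0>\ell M_0\}+\theta\{F_1>\ell M_1\}.
\]
The two sets on the right are nonempty intervals, so their lengths add. Integrating
over $\ell$ gives
\[
 \frac{\int F_\theta}M\ge(1-\theta)\frac{\int F_0}{M_0}+\theta\frac{\int F_1}{M_1}
 \ge\frac{(\int F_0)^{1-\theta}(\int F_1)^\theta}M.\qedhere
\]
\end{proof}

\end{document}
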